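\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{Relaxation Times and Chiral-Domain Networks in a Frustrated XY Model on Triangular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive when the ferromagnetic state of a shaken triangular lattice decays, and which chiral domains replace it. We treat quantum or classical XY rotors, with or without friction. The results are proved for the full nonlinear dynamics as the fluctuation amplitude $\ep$ tends to zero, with no upper limit on the system size. After a sudden quench without friction, the decay toward Spiral~2 sets in exactly three times later than the decay toward Spiral~1. On the way to Spiral~1, the chirality is cubic in the unstable mode. With sufficient friction it converges to the sign of $\IM Z^3$, where $Z$ is an explicit complex Gaussian field. The walls are three times as dense as Gaussian nodal lines and meet in sixfold junctions. The squared length scale of this network lies between $\frac16\ln(1/\ep)$ and $\frac13\ln(1/\ep)$ for all ramps considered, so it follows no Kibble--Zurek power law.
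\end{abstract}
\maketitle

Antiferromagnetic XY spins on a triangular lattice have two kinds of $120^\circ$ ground state, which differ in chirality~\cite{Miyashita,Lee} and are separated by walls of finite line tension~\cite{Bach}. A Bose gas in a shaken optical lattice realizes this model, with couplings whose signs can be changed in time~\cite{Struck}. Ozawa, Yamamoto, and Fukuhara used this control to drive the ferromagnetic state (F) into two spiral phases, Sp1 and Sp2~\cite{Ozawa}. They observed that Sp1 appears sooner than Sp2, and that fast ramps leave the two chiralities in separate domains. The first observation was explained qualitatively. The second was analyzed by imposing straight walls on a trial wave function. The law for the relaxation time and the mechanism that creates the domains were left open.

The decay of an unstable state is commonly described by letting a Gaussian field grow and then saturating it locally~\cite{Suzuki,KYG,Lythe}. For a scalar order parameter, the walls are the nodal lines of that field~\cite{OJK}. This picture has been proved for classical scalar models~\cite{DeMasi,Hairer,Brassesco}. For quantum fields it has been used within linear or self-consistent approximations~\cite{Boyanovsky,Lamacraft}. In a shaken one-dimensional lattice, the measured domain size is a power of the ramp rate~\cite{Clark}, as the Kibble--Zurek mechanism predicts~\cite{Kibble,Zurek}. Simulations of frustrated magnets have addressed the later coarsening~\cite{Jeon,Woodson}. We know of no derivation of the pattern that forms when frustration is switched on.

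In this work, we obtain the onset time of the relaxation and the full limiting distribution of the Sp1 domains. The quantum dynamics is controlled through the nonlinear stage, without a mean-field or truncated-Wigner assumption. The proofs are given in the Supplemental Material.

We begin with the model. At large filling $n$, the gas is described by
\begin{equation}
H=\frac U2\sum_j\delta n_j^2-2n\sum_{\av{ij}}J_{ij}(t)\cos(\theta_i-\theta_j),
\end{equation}
where $J_{ij}=J$ on bonds along $y$ and $J_{ij}=J'$ on the other bonds. The targets of Ref.~\cite{Ozawa} are $(J,J')=(-J_f,-J_f)$ for Sp1 and $(-J_f,J_f)$ for Sp2, with $J_f>0$. We measure length in lattice constants and time in units of $\hbar/\sqrt{2nUJ_f}$. We set $a_{ij}=-J_{ij}/J_f$ and rescale $\delta n_j$ to $p_j$, with $[\theta_j,p_j]=ih$ and $h=\sqrt{U/2nJ_f}$. Cooling is modeled by a friction $\gamma\ge0$:
\begin{align}
d\theta_j&=p_j\,dt+d\xi_j,\nonumber\\
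dp_j&=\Big[\sum_i a_{ij}\sin(\theta_j-\theta_i)-\gamma p_j\Big]dt+d\zeta_j .
\label{eq:eom}
\end{align}
These are the Heisenberg--Langevin equations of a Lindblad evolution~\cite{Lindblad,Gardiner}, with the phases treated as extended variables. Each site has its own Gaussian white noises $\xi_j,\zeta_j$. Their symmetrized strengths are $\ep^2D_\theta$ and $\ep^2D_p$, with no symmetrized cross-correlation, and $[d\xi_j,d\zeta_j]=ih\gamma\,dt$. We require $0\le h\le\ep^2$, $\ep^4D_\theta D_p\ge(h\gamma/2)^2$, and $D_p>0$ if $\gamma>0$. This includes the closed quantum system ($\gamma=D_\theta=D_p=0$) and the classical XY model ($h=0$).

The initial state is a centered, translation-invariant Gaussian state on an $L\times L$ torus. Mode $\mathbf k$ has the $2\times2$ symmetrized covariance $\ep^2\Sigma(\mathbf k)$, where $\Sigma$ is real, even, continuous, and positive definite. We let $\ep\to0$ at fixed $\gamma$, $D_\theta$, $D_p$, and $\Sigma$. The natural time scale is then
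\begin{equation}
T=\ln(1/\ep).
\end{equation}
We take $L$ to be a multiple of three with $L^2/T\to\infty$, and otherwise arbitrary. The couplings $-J/J_f$ and $-J'/J_f$ follow bounded Lipschitz functions $A(u)$ and $A'(u)$ of $u=t/T\ge0$. A ramp may thus last any fixed multiple of $T$, and constant functions describe a sudden quench.

We first consider the relaxation time. The band energy at $\Gamma$ exceeds that at $\mathbf k$ by $J_ff_{\mathbf k}$, where
\begin{equation}
f_{\mathbf k}=2A(1-\cos k_y)+4A'\Big(1-\cos\tfrac{\sqrt3k_x}{2}\cos\tfrac{k_y}{2}\Big).
\end{equation}
With $f_+=\max(f,0)$, define the growth rate and its integral by
\begin{align}
\lambda(f)&=\tfrac12\big(\sqrt{\gamma^2+4f_+}-\gamma\big),\nonumber\\
\Phi(u)&=\int_0^u\lambda\big(\max_{\mathbf k}f_{\mathbf k}(u')\big)\,du' .
\end{align}

\emph{Theorem 1.} For any path and any fixed $u$ with $\Phi(u)<1$, neighboring phases at time $uT$ obey
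\begin{equation}
\av{(\theta_i-\theta_j)^2}\le\ep^{\,2-2\Phi(u)-o(1)} .
\label{eq:thm1}
\end{equation}
For bonds along $y$ and $0<\Phi(u)<1$, the exponent is exact in two cases: when $A=A'$ is nondecreasing, as on the diagonal path to Sp1, and for the sudden quench to Sp2.

We define the onset time as $t_{\rm on}=u_*T$, where $\Phi(u_*)=1$ and the exponent reaches zero. The maximum of $f_{\mathbf k}$ is $9$ at Sp1 and $1$ at Sp2. For sudden quenches, therefore,
\begin{equation}
\frac{t_{\rm on}^{\rm Sp2}}{t_{\rm on}^{\rm Sp1}}=\frac{\sqrt{\gamma^2+36}-\gamma}{\sqrt{\gamma^2+4}-\gamma}.
\label{eq:ratio}
\end{equation}
This ratio is $3$ without friction and tends to $9$ at strong friction.

A ramp of fixed shape leaves F intact if its duration is below $T/\bar\lambda$, where $\bar\lambda$ is the mean of $\lambda(\max f_{\mathbf k})$ over the ramp. For Sp1 this threshold is sharp. Reference~\cite{Ozawa} proposed two causes for the different relaxation times: the part of the path that lies beyond the transition, and the depth of the band minima. Both enter through the single number $\bar\lambda$.

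We now turn to the domains of Sp1. The clock starts when the tunneling changes sign, and the Gaussian state is assumed at that moment. Thus $A=A'$ is nondecreasing and positive for $u>0$. The fastest modes lie at $\pm\mathbf K$, with $\mathbf K=(0,4\pi/3)$, and we assume $\Sigma_{\theta p}(\mathbf K)\ge0$. The sublattice $\alpha_j\in\{0,1,2\}$ of a site is defined by $e^{i\mathbf K\cdot\mathbf r_j}=\omega^{\alpha_j}$, where $\omega=e^{2\pi i/3}$. Put $a_*=A(u_*)$, $\lambda_*=\lambda(9a_*)$, and
\begin{equation}
\ell^2=\frac T3\int_0^{u_*}\frac{\lambda(\lambda+\gamma)}{2\lambda+\gamma}\,du,\qquad\lambda=\lambda(9A(u)).
\label{eq:ell}
\end{equation}
Let $Z(\mathbf x)$ be the centered complex Gaussian field with $\av{Z(\mathbf x)Z(\mathbf x')}=0$ and
\begin{equation}
\av{Z(\mathbf x)\overline{Z(\mathbf x')}}=e^{-|\mathbf x-\mathbf x'|^2/2}.
\end{equation}
For $z\in\mathbb C$, let $\vartheta_\alpha(s;z)$ be the solution of the three-spin problem
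\begin{equation}
\ddot\vartheta_\alpha+\gamma\dot\vartheta_\alpha=3a_*\sum_{\alpha'}\sin(\vartheta_\alpha-\vartheta_{\alpha'})
\label{eq:three}
\end{equation}
that behaves as $\sqrt2\,e^{\lambda_*s}\RE(z\omega^\alpha)$ for $s\to-\infty$. The local chirality of a triangle, with vertices labeled by sublattice, is $\chi_\triangle=\frac{2}{3\sqrt3}\sum_\alpha\sin(\theta_{\alpha+1}-\theta_\alpha)$.

\emph{Theorem 2.} (a) There is a deterministic time $t_*=(u_*+o(1))T$ with the following property. Fix $s\in\mathbb R$ and finitely many sites, on given sublattices, with $\mathbf r_j/\ell\to\mathbf x_j$. Then, jointly in distribution,
\begin{equation}
\theta_j(t_*+s)\longrightarrow\vartheta_{\alpha_j}\big(s;Z(\mathbf x_j)\big).
\label{eq:thm2}
\end{equation}
(b) For every $\gamma\ge0$, the limiting chirality vanishes where $\IM Z^3=0$. As $s\to-\infty$, it equals $2^{-1/2}e^{3\lambda_*s}\IM Z^3$ to leading order.

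(c) If $\gamma^2\ge12a_*$, the limiting chirality has the sign of $\IM Z^3$ for all $s$, and
\begin{equation}
\lim_{s\to\infty}\lim_{\ep\to0}\chi_\triangle=\operatorname{sgn}\IM Z(\mathbf x)^3 .
\label{eq:sign}
\end{equation}
In the six sectors of $\arg Z$, the sublattice phases tend to the six permutations of $(-2\pi/3,0,2\pi/3)$.

The unstable mode is a standing wave, which contains $\mathbf K$ and $-\mathbf K$ equally and carries no chirality at linear order. Chirality first appears at third order, because $3\mathbf K$ is a reciprocal lattice vector. Equation~\eqref{eq:sign} shows that the two chiral modes then separate in space, with equal weight. Six walls meet at each zero of $Z$. The same geometry is known in hexagonal manganites, whose polarization is cubic in a structural order parameter~\cite{Artyukhin,Griffin}. There a lattice anisotropy selects the six states. Here the ground states form two continuous circles, and the dynamics selects six points on them.

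In the pattern~\eqref{eq:sign}, the wall length and the number of junctions per unit area are
\begin{equation}
\rho_{\rm wall}=\frac{3}{2\ell},\qquad\rho_{\rm jun}=\frac1{2\pi\ell^2}.
\label{eq:dens}
\end{equation}
Hence $\rho_{\rm wall}^2/\rho_{\rm jun}=9\pi/2$, with no free parameter. The chirality correlation decays as $\frac3{4\pi}e^{-3r^2/2\ell^2}$. A scalar order parameter with the same Gaussian covariance would give the wall density $1/2\ell$ and the tail $\frac2\pi e^{-r^2/2\ell^2}$~\cite{OJK}.

Last, we examine the dependence on the ramp. Since $\int_0^{u_*}\lambda\,du=1$, Eq.~\eqref{eq:ell} gives
\begin{equation}
\tfrac16\ln(1/\ep)\le\ell^2\le\tfrac13\ln(1/\ep).
\end{equation}
Without friction, the lower bound is an equality for every ramp. With friction, no change of ramp shape or duration alters $\ell$ by more than a factor $\sqrt2$. The Kibble--Zurek power law is absent because the whole band inverts at $J=J'=0$, so that all modes become unstable together.

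In conclusion, we have derived the relaxation law and the Sp1 domain network from the equations of motion. The results are asymptotic, and they are not a quantitative model of Ref.~\cite{Ozawa}. That experiment has a trap and $\ep\gtrsim0.7$, and it uses ramps, so its measured ratio of about $3.6$ does not test Eq.~\eqref{eq:ratio}. Linear friction is also only a model of evaporative cooling. Extrapolated to realistic noise, Eq.~\eqref{eq:ell} gives Sp1 domains that are born on the lattice scale. This suggests that the large domains seen in the experiment result from later coarsening, which we have not treated. For ramps to Sp2 we have only the bound~\eqref{eq:thm1}, and the Sp2 domain pattern remains open.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\thesection}{S\arabic{section}}
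\renewcommand{\theequation}{S\arabic{equation}}

\section{Growth of the linear modes}\label{s1}

Constants $C,c>0$ are independent of $\ep$ and $L$, and $\eta>0$ is arbitrarily small. For a bond $b=(j,i)$ we write $\theta_b=\theta_j-\theta_i$, and we set $N(x)=\sin x-x$. The state of the lattice and the reservoirs is represented by a unit vector $\Omega$. Equation~\eqref{eq:eom} reads
\begin{equation}
\theta_j(t)=\theta_j^{\rm free}(t)+\int_0^tg_0(t-s)\sum_{b=(j,i)}a_b(s)\sin\theta_b(s)\,ds,\qquad g_0(t)=\int_0^te^{-\gamma s}ds,
\label{eq:int}
\end{equation}
where $\theta^{\rm free}$ is linear in the initial operators and the noises. For self-adjoint $X$ and $Y$,
\begin{equation}
e^{iX}-e^{iY}=i\int_0^1e^{iyX}(X-Y)e^{i(1-y)Y}dy .
\label{eq:duh}
\end{equation}
Hence $\|\sin X-\sin Y\|\le\|X-Y\|$, and the Picard iteration of Eq.~\eqref{eq:int} converges in operator norm. The evolution is unitary on the enlarged space. It preserves equal-time commutators, and later noise increments commute with earlier lattice operators.

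Let $\theta^\lin,p^\lin$ solve Eq.~\eqref{eq:eom} with $\sin x$ replaced by $x$, for the same initial operators and noises. They are Gaussian. Each Fourier mode responds according to
\begin{equation}
\ddot x+\gamma\dot x=f(t)\,x ,
\label{eq:mode}
\end{equation}
where $f$ is bounded and $|\dot f|\le C/T$. Let $g_\theta(t,s)$ and $g_p(t,s)$ be the solutions with $(x,\dot x)=(1,0)$ and $(0,1)$ at time $s$. We use two estimates, valid for large $T$.

First, $g=g_\theta,g_p$ satisfy
\begin{equation}
|g|+|\dot g|\le C_\eta\exp\int_s^t[\lambda(f)+\eta]\,dt' .
\label{eq:up}
\end{equation}
Indeed, for constant $f$ the $2\times2$ propagator over a time $\tau$ has norm at most $C(1+\tau)e^{\lambda\tau}$. This is below $e^{(\lambda+\eta/2)\tau}$ for a large fixed $\tau$. On a window of that length, $f$ changes by $O(1/T)$. Multiplying the windows gives Eq.~\eqref{eq:up}.

Second, suppose $f\ge0$. Then $g$ is nondecreasing, and $r=\dot g/g\ge0$ obeys $\dot r=-(r-\lambda)(r+\lambda+\gamma)$. So $r$ moves toward $\lambda$ at speed at least $(r-\lambda)^2$, while $\lambda$ changes by $o(1)$ in any bounded time. There is therefore a fixed $\tau_\eta$ such that
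\begin{equation}
|\dot g/g-\lambda|\le\eta\quad(t\ge s+\tau_\eta),\qquad
g(t,s)\ge c_\eta\,g(t',s)\exp\int_{t'}^t(\lambda-\eta)\quad(s\le t'\le t).
\label{eq:low}
\end{equation}

\section{Moment bounds and relaxation time}\label{s2}

Here we prove Theorem~1. For even $q$, let $\|X\|_q=\av{X^q}^{1/q}$ and
\[
M_q(t)=\ep+\max_j\max\{\|\theta_j(t)\|_q,\|p_j(t)\|_q\}.
\]
We first need quantum versions of the Minkowski and H\"older inequalities. Let $Y=\sum_j(c_j^\theta\theta_j+c_j^pp_j)$ with real coefficients of $\ell^1$ norm $|\mathbf c|$. A Wigner function becomes a probability density after Gaussian smoothing, if the product of the two widths for each conjugate pair is at least half its commutator~\cite{Cartwright}. Smoothing every variable with width $\ep$ suffices, and it adds to $Y$ an independent Gaussian of width at most $\ep|\mathbf c|$. The ordinary Minkowski inequality then gives
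\begin{equation}
\|Y\|_q\le C_q|\mathbf c|M_q .
\label{eq:mink}
\end{equation}

Since $|[\theta_b,Y]|\le\ep^2|\mathbf c|$, the joint Wigner function of $(\theta_b,Y)$ likewise becomes a probability density after smoothing with widths $\ep$ and $\ep|\mathbf c|$. To undo the smoothing in an average, we replace $\sin\theta_b$ by $e^{\ep^2/2}\sin\theta_b$, leave $\theta_b$ unchanged, and replace $Y^k$ by a Hermite polynomial bounded by $(|Y|+C_k\ep|\mathbf c|)^k$. For $k<q$ and $R=\sin$ or $N$, H\"older's inequality thus bounds the Wigner average by
\begin{equation}
|\av{R(\theta_b)Y^k}_W|\le B_R\,(\|Y\|_q+C_q\ep|\mathbf c|)^k,\qquad
B_{\sin}=\min\{2,\,4M_q+C_q\ep\},\quad B_N=C_qM_{3q}^3 .
\label{eq:hold}
\end{equation}

Now let $\mathbf c(s)$, for $s_0\le s\le t$, be the row of a linear propagator from $s$ to $t$, so that $Y(t)$ is $\theta_j(t)$ or $p_j(t)$. We take either the propagator without forces, with $R=\sin$, or that of the linearized equation, with $R=N$. In both cases the drift of $Y(s)$ is $\sum_ba_bc_b^pR(\theta_b)$, where $c^p_b=c^p_j-c^p_i$. The exact Wigner equation gives
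\begin{equation}
\frac d{ds}\av{Y^q}=q\sum_ba_bc_b^p\av{R(\theta_b)Y^{q-1}}_W+\mathcal R .
\end{equation}
The remainder $\mathcal R$ has two parts. One is the noise term, of size $C_q\ep^2|\mathbf c|^2\av{Y^{q-2}}$. The other arises because the force acts through a finite difference, and equals
\[
\sum_ba_b\Big\langle\sin\theta_b\Big[\frac{(Y+hc_b^p/2)^q-(Y-hc_b^p/2)^q}{h}-qc_b^pY^{q-1}\Big]\Big\rangle_W .
\]
With $\sigma=\ep\max_s|\mathbf c(s)|$, Eq.~\eqref{eq:hold} shows that $|\mathcal R|\le C_q\sigma^2(\|Y\|_q+\sigma)^{q-2}$.

Put $y=[\av{Y^q}+(K_q\sigma)^q]^{1/q}$, with $K_q$ so large that $(\|Y\|_q+C_q\sigma)^{q-1}\le2y^{q-1}$. Then $\dot y\le2B_R\sum_b|a_bc_b^p|+C_q\sigma$. Integrating and using Eq.~\eqref{eq:mink}, we find
\begin{equation}
\|Y(t)\|_q\le C_q|\mathbf c(s_0)|M_q(s_0)+C\int_{s_0}^t|\mathbf c(s)|B_R(s)\,ds+C_q(1+t-s_0)\sigma ,
\label{eq:master}
\end{equation}
where the constant in front of the integral does not depend on $q$.

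Without forces, $|\mathbf c(s)|\le2+t-s$. Gronwall's inequality applied to Eq.~\eqref{eq:master} gives the crude bound
\begin{equation}
M_q(t)\le C_qe^{\Lambda(t-s_0)}M_q(s_0),\qquad\Lambda\text{ independent of }q .
\label{eq:crude}
\end{equation}
For the linearized equation, set $\beta(t)=\ep e^{T\Phi(t/T)}$. Each entry of $\mathbf c(s)$ is an average over modes. By Eq.~\eqref{eq:up}, it is at most $\ep^{-o(1)}\beta(t)/\beta(s)$ for $t=O(T)$. Only nearest neighbors are coupled, so the entries beyond a distance $C'T$ sum to at most $\sum_{l>C'T}(CT)^l/l!\le1$ for large $C'$. The same bound therefore holds for $|\mathbf c(s)|$, and
\begin{equation}
M_q(t)\le\ep^{-o(1)}\Big[\beta(t)+\int_0^t\frac{\beta(t)}{\beta(s)}M_{3q}(s)^3ds\Big].
\label{eq:fine}
\end{equation}

Fix $u$ with $\kappa=1-\Phi(u)>0$, so that $\beta\le\ep^\kappa$ up to time $uT$. We claim that $M_q\le\ep^{-o(1)}\beta$ up to that time, for every $q$. This holds at $t=0$. Suppose it holds up to $t_0$ for every $q$. Over a further time $\kappa T/3\Lambda$, Eq.~\eqref{eq:crude} gives $M_{3q}\le\ep^{-\kappa/3-o(1)}\beta$. Equation~\eqref{eq:fine} then gives $M_q\le\ep^{-o(1)}(\beta+\ep^{-\kappa}\beta^3)=\ep^{-o(1)}\beta$. A fixed number of such steps reaches $uT$. This proves the claim and Eq.~\eqref{eq:thm1}.

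For the matching lower bound, note that $\theta-\theta^\lin$ is the linear response to the force $N$. Hence
\[
\|(\theta_b-\theta_b^\lin)(t)\Omega\|\le\ep^{-o(1)}\int_0^t\frac{\beta(t)}{\beta(s)}M_6(s)^3ds\le\ep^{2\kappa-o(1)}\beta(t).
\]
It remains to show that $\|\theta_b^\lin\Omega\|\ge\ep^{o(1)}\beta$. In both cases of the theorem, the maximum of $f_{\mathbf k}$ stays at one wave vector $\mathbf k_*$ from the time $t_0$ at which it becomes positive. For Sp1, $\mathbf k_*=\mathbf K$. For Sp2, with $w=|\cos(k_y/2)|$, we have $f_{\mathbf k}\le4w-4w^2\le1$, with equality at $\mathbf k_*=(0,2\pi/3)$. At either point a bond along $y$ has the weight $2(1-\cos k_y)=3$.

Consider the modes in a small fixed neighborhood of $\mathbf k_*$, which form a positive fraction of all modes. If $\gamma>0$, the noise $\zeta$ injected during $[t_0,t_0+1]$ grows according to Eq.~\eqref{eq:low}. If $\gamma=0$, the propagator up to $t_0$ has determinant one and norm $\ep^{-o(1)}$. The covariance matrix at $t_0$ is then at least $\ep^{2+o(1)}$ times the identity, and Eq.~\eqref{eq:low} applies to $g_\theta(t,t_0)$. Shrinking the neighborhood and $\eta$ gives the required bound.

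\section{Gaussian envelope of the unstable modes}\label{s3}

From here on we work in the setting of Theorem~2 and write $a(t)=A(t/T)$. Now $f_{\mathbf k}=a(t)F_{\mathbf k}$ with $0\le F_{\mathbf k}\le9$. The maximum is attained only at $\pm\mathbf K$, where $F_{\pm\mathbf K+\mathbf q}=9-\frac34q^2+O(q^3)$. With $g_\theta,g_p$ evaluated for $f=aF$, define
\begin{equation}
V(F,t)=\big[\Sigma_{\theta\theta}g_\theta^2+2\Sigma_{\theta p}g_\theta g_p+\Sigma_{pp}g_p^2\big](t,0)
+\int_0^t\big[D_\theta g_\theta^2+D_pg_p^2\big](t,s)\,ds,\qquad\Sigma=\Sigma(\mathbf K).
\end{equation}
The variance of mode $\mathbf k$ is at most $C\ep^2V(F_{\mathbf k},t)$. Its ratio to $\ep^2V(F_{\mathbf k},t)$ tends to one as $\mathbf k\to\pm\mathbf K$, uniformly in $t$.

If $t/T\to u>0$ and $F>0$, Eqs.~\eqref{eq:up} and~\eqref{eq:low} give
\[
T^{-1}\ln V(F,t)\to2\Psi(F),\qquad\Psi(F)=\int_0^u\lambda(FA(u'))\,du' .
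\]
Because $a\ge0$ and $g_0\ge0$, iteration expresses $g_\theta$ and $g_p$ as power series in $F$ with nonnegative coefficients. The same is true of $V$, since $\Sigma_{\theta p}\ge0$. Thus $\ln V$ is increasing and convex in $\ln F$. When differentiable convex functions converge to a differentiable limit, their derivatives converge locally uniformly (Ref.~\cite{Rockafellar}, Theorem~25.7). Consequently,
\begin{equation}
\frac{V(F,t)}{V(9,t)}=e^{-[2\Psi'(9)+o(1)]T(9-F)}\quad(F\to9),\qquad
\frac{V(F,t)}{V(9,t)}\le e^{-cT(9-F)}\quad(0\le F\le9).
\label{eq:peak}
\end{equation}

Let $m(t)=\|\theta_j^\lin(t)\Omega\|$, and let $t_*$ be the first time at which $m=1$. Then $t_*/T\to u_*$. The identity $\lambda(\lambda+\gamma)=9A$ shows that $3T\Psi'(9)=\ell^2$ at $u=u_*$. Each spectral peak therefore has the shape $e^{-\ell^2q^2/2}$. As $L/\ell\to\infty$, dominated convergence of the mode sum gives, for $t=t_*+O(1)$,
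\begin{equation}
\av{\theta_j^\lin\theta_i^\lin}=m^2\Big[\cos\big(\mathbf K\cdot(\mathbf r_j-\mathbf r_i)\big)e^{-|\mathbf r_j-\mathbf r_i|^2/2\ell^2}+o(1)\Big].
\label{eq:cov}
\end{equation}
This is the covariance of $\sqrt2\,m\RE[Z(\mathbf r_j/\ell)\omega^{\alpha_j}]$.

We need two further facts. In the same time window,
\begin{equation}
\|(p_j^\lin-\lambda_*\theta_j^\lin)\Omega\|=o(m),\qquad m(t_*-S)\to e^{-\lambda_*S}\quad\text{for fixed }S .
\label{eq:vel}
\end{equation}
Indeed, modes with $F\le9-\eta$ have a smaller growth exponent, and noise from the last $\tau_\eta$ time units contributes $O(\ep)$. For all other contributions, Eq.~\eqref{eq:low} makes $\dot g/g-\lambda_*$ small. The second statement follows from the first, because $dm^2/dt=2\RE\av{\theta_j^\lin p_j^\lin}+\ep^2D_\theta$.

The other fact is that, for $t=t_*+O(1)$ and all $s\le t$,
\begin{equation}
m(s)\le C_\eta\,m(t)\exp\Big\{-\int_s^t[\lambda(9a)-\eta]\,dt'\Big\}.
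\label{eq:back}
\end{equation}
By Eq.~\eqref{eq:low}, $\sqrt{V(9,\cdot)}$ satisfies this inequality. For $s\ge t/2$, Eq.~\eqref{eq:peak} shows that $m(s)^2$ is comparable to $\ep^2V(9,s)/T$. For $s<t/2$ we use $m(s)^2\le C\ep^2V(9,s)$ and absorb the factor $\sqrt T$ into $e^{\eta(t-s)}$.

\section{Validity of the linear stage}\label{s4}

Fix a large $S$, and set $t_1=t_*-S$ and $\delta=e^{-\lambda_*S}$. We show that $\Delta_j=\theta_j-\theta_j^\lin$ is $O(\delta^3)$ at time $t_1$. The method of Sec.~\ref{s2} loses a factor $\ep^{-o(1)}$ and does not suffice here. Instead we use the fact that a cubic source grows faster than the crude Lipschitz rate, an idea familiar from fluid instabilities~\cite{Grenier}. To handle noncommutativity, we estimate the error in all slightly displaced states at once.

Let $\mathcal W_\nu$ be the set of Weyl operators $W$ whose action shifts every $\theta_j^\lin(t)$, $t\le t_*$, by a number of modulus at most $\nu\ep^{2/3}$. The commutator of two linear phases is $h$ times a mode average of $g_p$. By Eq.~\eqref{eq:up}, it is at most $\ep^{1-o(1)}$. Multiplication by $e^{iy\theta_b^\lin(t)}$ with $|y|\le1$ therefore maps $\mathcal W_\nu$ into $\mathcal W_{\nu+1}$. Define
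\[
e_\nu(t)=\sup_{W\in\mathcal W_\nu}\max_j\|\Delta_j(t)W\Omega\| .
\]
By Eq.~\eqref{eq:int}, $\Delta_j$ is the integral of $g_0a\sum_b(\sin\theta_b-\theta_b^\lin)$. In particular, $e_\nu$ is finite and grows at most linearly in $\nu$. For $W\in\mathcal W_\nu$, Eq.~\eqref{eq:duh} and the Gaussian sixth moment give
\[
\|(\sin\theta_b-\sin\theta_b^\lin)W\Omega\|\le2e_{\nu+1},\qquad
\|N(\theta_b^\lin)W\Omega\|\le C(m+\nu\ep^{2/3})^3 .
\]
There are six bonds per site. Hence $E=\sup_\nu(12/13)^\nu e_\nu$ obeys
\begin{equation}
E(t)\le\int_0^tg_0(t-s)\,a(s)\big[13E(s)+C(m(s)^3+\ep^2)\big]ds .
\end{equation}
The kernel is positive, so $E\le y$, where $\ddot y+\gamma\dot y=a[13y+C(m^3+\ep^2)]$ with zero initial data. The same estimates give $\|(p_j-p_j^\lin)\Omega\|\le\dot y$.

Concavity of $\lambda$ on $f\ge0$ implies $\lambda(13a)\le\frac{13}9\lambda(9a)$. Put $I(s)=\int_s^{t_1}\lambda(9a)\,dt'$. Then $I(0)=T+o(T)$, and $I(s)\ge c(t_1-s)$ because $a$ is nondecreasing. Equations~\eqref{eq:up} and~\eqref{eq:back} give, at time $t_1$,
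\[
y+\dot y\le C\int_0^{t_1}\Big[\delta^3e^{-\frac{14}9I(s)+4\eta(t_1-s)}+\ep^2e^{\frac{13}9I(s)+\eta(t_1-s)}\Big]ds .
\]
For small $\eta$, the first term is at most $C\delta^3$ and the second is $O(\ep^{1/2})$. We conclude that
\begin{equation}
\limsup_{\ep\to0}\Big[e_1(t_1)+\max_j\|(p_j-p_j^\lin)(t_1)\Omega\|\Big]\le C\delta^3,\qquad C\text{ independent of }S .
\label{eq:linear}
\end{equation}

\section{Nonlinear stage}\label{s5}

The remaining time $S+s$ is independent of $\ep$. On this interval we take a classical limit in the spirit of Ref.~\cite{Hepp}, using commutator bounds of Lieb--Robinson type~\cite{LR}.

Choose a triangle containing the site of interest, with vertices $j_\alpha$ on sublattices $\alpha$, and define
\[
\hat Z=\frac{\sqrt2}{3\delta}\sum_\alpha\omega^{-\alpha}\theta_{j_\alpha}(t_1).
\]
All phases at time $t_1$ commute, so the operators $\hat Z$ of different triangles have an ordinary joint distribution. Let $\vartheta^S(s;z)$ solve Eq.~\eqref{eq:three} with $\vartheta^S_\alpha=\sqrt2\,\delta\RE(z\omega^\alpha)$ and $\dot\vartheta^S_\alpha=\lambda_*\vartheta^S_\alpha$ at $s=-S$. Set
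\[
\Theta_j(t)=\vartheta^S_{\alpha_j}(t-t_*;\hat Z).
\]
Each site has three neighbors on each of the other sublattices. Thus $\Theta$ solves the lattice equation~\eqref{eq:eom} with $a=a_*$ and no noise.

We first bound the commutators. For $t\ge t_1$, commute the integral equation for $\theta_j(t)$, started at $t_1$, with $\theta_i(t_1)$. The free part contributes at most $hg_0(t-t_1)$. Since $\|[\sin X,B]\|\le\|[X,B]\|$, Picard iteration gives $\|[\theta_j(t),\theta_i(t_1)]\|\le C_{S,s}h$. Next commute the integral equation for $\Theta$ with $\theta_j(t)$. Its initial data are linear in three of the $\theta_i(t_1)$, so the same iteration gives
\begin{equation}
\|[\theta_j(t),\Theta_i(t)]\|\le C_{S,s}h,\qquad t_1\le t\le t_*+s .
\label{eq:comm}
\end{equation}
Moving the last exponential in Eq.~\eqref{eq:duh} to the left of $X-Y$ shows that
\begin{equation}
\|(e^{iX}-e^{iY})\Omega\|\le\|(X-Y)\Omega\|+\|[X,Y]\| .
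\label{eq:lip}
\end{equation}

Let $d_j$ be the graph distance from $j$ to the chosen triangle, and put
\[
G(t)=\sup_j(12/13)^{d_j}\|(\theta_j-\Theta_j)(t)\Omega\| .
\]
At time $t_1$, Eqs.~\eqref{eq:cov} and~\eqref{eq:linear} show that $\|(\theta_j-\Theta_j)\Omega\|$ is at most $C\delta$ for all $j$, and at most $C\delta^3+o(1)$ for bounded $d_j$. Hence $\limsup G(t_1)\le C\delta^3$. By Eq.~\eqref{eq:vel}, the same holds for the weighted norm of $p_j-\dot\Theta_j$.

By Eqs.~\eqref{eq:comm} and~\eqref{eq:lip}, the weighted difference of the forces is at most $a_*(6+6\cdot\frac{13}{12})G+o(1)\le13a_*G+o(1)$. Here the $o(1)$ includes $a(t)-a_*$. The noise after $t_1$ contributes $O(\ep)$. Comparison with Eq.~\eqref{eq:mode} for $f=13a_*$ gives
\begin{equation}
\limsup_{\ep\to0}G(t_*+s)\le C\delta^3e^{\lambda(13a_*)(S+s)}\le C_s\,\delta^{14/9}.
\label{eq:G}
\end{equation}

We now collect the estimates for the finitely many sites of Theorem~2, each with its own triangle. Equations~\eqref{eq:comm}--\eqref{eq:G} show that the joint characteristic functions of the $\theta_j(t_*+s)$ and of the $\vartheta^S_{\alpha_j}(s;\hat Z_j)$ differ by $O(\delta^{14/9})+o(1)$.

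Let $X$ be a bounded real combination of the $\RE\hat Z_j$ and $\IM\hat Z_j$. Let $Y$ be the same combination formed from $\theta^\lin$. For small $\ep$ and $|y|\le1$, we have $e^{iyY}\in\mathcal W_1$. Equations~\eqref{eq:duh} and~\eqref{eq:linear} then give
\[
|\av{e^{iX}}-\av{e^{iY}}|\le Ce_1(t_1)/\delta\le C\delta^2+o(1).
\]
By Eqs.~\eqref{eq:cov} and~\eqref{eq:vel}, $\av{e^{iY}}$ tends to the characteristic function of the $Z(\mathbf x_j)$.

All of these errors are uniform for bounded arguments of the characteristic functions. We may therefore let $S\to\infty$ sufficiently slowly as $\ep\to0$, and then $\hat Z_j\to Z(\mathbf x_j)$ jointly in distribution. The next section shows that $\vartheta^S\to\vartheta$ locally uniformly in $z$. This proves Theorem~2(a).

\section{Three-spin motion and statistics of the walls}\label{s6}

Equation~\eqref{eq:three} preserves the plane $\sum_\alpha\vartheta_\alpha=0$, where it reads $\ddot\vartheta+\gamma\dot\vartheta=9a_*\vartheta+O(|\vartheta|^3)$. We write $\vartheta$ as $\sqrt2e^{\lambda_*s}\RE(z\omega^\alpha)$ plus the linear response to the cubic term, integrated from $-\infty$. The response kernel is at most $Ce^{\lambda_*(s-s')}$. For bounded $z$ and sufficiently negative $s_0$, this defines a contraction on a ball in the norm $\sup_{s\le s_0}e^{-\lambda_*s}|\vartheta|$. So $\vartheta$ exists, is unique, and is continuous in $z$. Replacing the lower limit by $-S$ gives $\vartheta^S$, and changes the solution and its velocity by $O(e^{-2\lambda_*S})$. Continuous dependence on the data at $s_0$ extends the convergence to any fixed $s$.

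The differences $x_\alpha=\vartheta_{\alpha+1}-\vartheta_\alpha$ sum to zero, which implies
\begin{equation}
\chi_\triangle=-\frac8{3\sqrt3}\prod_\alpha\sin\frac{x_\alpha}2 .
\label{eq:prod}
\end{equation}
For $s\to-\infty$, $x_\alpha\simeq\sqrt6\,e^{\lambda_*s}|z|\cos(\arg z+\frac{5\pi}6+\frac{2\pi\alpha}3)$. The product of the three cosines is $-\frac14\sin(3\arg z)$, so $\chi_\triangle\simeq2^{-1/2}e^{3\lambda_*s}\IM z^3$. If $\IM z^3=0$, two of the angles have the same asymptotic data. By uniqueness they are always equal, and $\chi_\triangle=0$. This proves Theorem~2(b).

Now let $\IM z^3\ne0$ and $\gamma^2\ge12a_*$. At early times the three spins are distinct and cut the circle into three arcs. Let $2x\in(0,2\pi)$ be the length of one arc, and let $w$ be the angle between its midpoint and the third spin. Subtracting the equations for its two ends gives
\begin{equation}
\ddot x+\gamma\dot x=Qx,\qquad Q=3a_*\frac{\sin x}{x}\,(2\cos x+\cos w).
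\end{equation}
We have $Q\ge-3a_*$, because $\sin x-\sin2x\le x$ on $(0,\pi)$. This inequality is immediate for $x\le\pi/2$ and for $x\ge2$. In between, the left side is at most $1+2x-\pi<x$.

It follows that $r=\dot x/x$ satisfies
\[
\dot r=Q-\gamma r-r^2\ge-(r+\gamma/2)^2 .
\]
As $s\to-\infty$, $r$ tends to $\lambda_*$ for the two short arcs and to $0$ for the long one. Therefore $r>-\gamma/2$ for as long as all three arcs are open, and no arc can close in finite time. By Eq.~\eqref{eq:prod}, the chirality never changes sign.

Friction makes the energy a strict Lyapunov function. At an equilibrium, either the total spin vanishes or every spin is collinear with it. The equilibria in the plane $\sum_\alpha\vartheta_\alpha=0$ are thus isolated, and the bounded trajectory converges to one of them. A collinear limit would require $x\to0$ for some arc, and hence $Q\ge2a_*$ at late times. But then $\dot r\ge2a_*$ whenever $-\gamma/2<r\le0$. So $r$ would become and remain positive, contradicting $x\to0$. The limit is therefore the $120^\circ$ state with the initial ordering of the angles. Since the angles sum to zero, it is a permutation of $(-2\pi/3,0,2\pi/3)$. This proves Theorem~2(c).

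It remains to compute the statistics of the limiting pattern. The set $\IM Z^3=0$ is the union of the nodal lines of the three real fields $\sqrt2\IM(Z\omega^\alpha)$, which meet only at the zeros of $Z$. Each field has unit variance, and its gradient is a standard Gaussian vector independent of its value. The Kac--Rice formula~\cite{Azais} gives each the nodal length $(2\pi)^{-1/2}\av{|\nabla|}=1/2$ per unit area. It gives the zeros of $Z$ the density $(2\pi)^{-1}\av{|\det|}=1/2\pi$, where the determinant is that of a standard Gaussian $2\times2$ matrix. Restoring $\ell$ yields Eq.~\eqref{eq:dens}.

Finally, the Hermite expansion of $\operatorname{sgn}\IM Z^3$ starts at third order with a multiple of $\IM Z^3$, and continues at fifth order. Using $\av{|\IM Z^3|}=3/(2\sqrt\pi)$ and $\av{(\IM Z^3)^2}=3$, we obtain the chirality correlation
\[
\frac3{4\pi}e^{-3r^2/2\ell^2}+O\big(e^{-5r^2/2\ell^2}\big).
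\]

\end{document}
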